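# Non-uniqueness of heavy clusters for percolation on nonunimodular transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider Bernoulli bond percolation on a graph with a nonunimodular quasi-transitive group of automorphisms. Hutchcroft proved that $p_c<p_h\le p_u$, where $p_h$ is the threshold for heavy clusters. We prove that the second inequality is also strict whenever some finite union of levels is nonamenable, which is the open half of his conjectured characterisation of $p_h<p_u$. Without this hypothesis, we prove his conjecture that the tilted critical value $p_c(\lambda)$ is continuous and strictly increasing on $(-\infty,1/2]$, with optimal bounds near $\lambda=1/2$. We also show that passing to a quasi-transitive subgroup strictly increases $p_h$ whenever it changes the modular function.

## 1 Introduction

Let $G=(V,E)$ be an infinite, connected, locally finite graph. **Bernoulli bond percolation** with parameter $p$ declares the edges of $G$ **open** independently with probability $p$. We write $\mathbf P_p$ for its law, $K_x$ for the open **cluster** of $x$, and $T_p(x,y)=\mathbf P_p(x\leftrightarrow y)$. The thresholds for the existence and for the uniqueness of an infinite cluster are denoted by $p_c$ and $p_u$. We also set
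$$p_{2\to2}=\sup\{p: T_p\text{ is bounded on }\ell^2(V)\}.$$
A group $\Gamma\subseteq\operatorname{Aut}(G)$ is **quasi-transitive** if it has finitely many orbits on $V$. When such a group exists, $p_c\le p_{2\to2}\le p_u$ [H19].

Benjamini and Schramm [BS] conjectured that $p_c<p_u$ on every nonamenable quasi-transitive graph. Hutchcroft [H20] proved this when $\Gamma$ can be chosen **nonunimodular**, meaning that its **modular function** $\Delta=\Delta_\Gamma$ is not identically $1$. For transitive groups $\Delta(x,y)=|\operatorname{Stab}_y x|/|\operatorname{Stab}_x y|$; the general definition is in Section 2.1. He strengthened the conclusion to $p_c<p_{2\to2}$ in [H19]. A recent preprint of OpenAI [O] treats the unimodular case, and so obtains $p_c<p_{2\to2}$ for all nonamenable quasi-transitive graphs.

Nonunimodular groups give rise to a further transition. A cluster $K_x$ is **heavy** if $\sum_{y\in K_x}\Delta(x,y)=\infty$ and **light** otherwise, and $p_h=p_h(G,\Gamma)$ is the threshold for the existence of heavy clusters [HPS]. What [H20] shows is that $p_c<p_h\le p_u$. A **level** is a set of the form $\{y:\Delta(o,y)=r\}$, where $o$ is a fixed vertex. We call $(G,\Gamma)$ **level-nonamenable** if some finite union of levels induces a graph with a nonamenable component.

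**Conjecture 1.1** ([H20, Conjecture 8.5]). *Let $\Gamma$ be quasi-transitive and nonunimodular. Then $p_h<p_u$ if and only if $(G,\Gamma)$ is level-nonamenable.*

The 'only if' direction goes back to Timár [T, Corollary 5.8], who works in the transitive setting. Hutchcroft expected the 'if' direction to be harder than the Benjamini–Schramm conjecture. It does not follow from [H19, O], which give non-uniqueness only in some interval to the right of $p_c$, whereas $p_h>p_c$. The closest earlier result is due to Terlov and Timár [TT]. For closed transitive $\Gamma$, they proved that $p_h<p_u$ after $G$ is replaced by a suitable quasi-isometric graph. We prove it for $G$ itself.

**Theorem 1.2.** *Let $G$ be connected and locally finite, and let $\Gamma\subseteq\operatorname{Aut}(G)$ be quasi-transitive and nonunimodular. If $(G,\Gamma)$ is level-nonamenable, then*
$$p_c<p_h<p_{2\to2}\le p_u.$$

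Heavy and light infinite clusters do not coexist [HPS], so there is a phase with infinitely many heavy clusters. The triangle condition holds at $p_h$, since the triangle diagram is at most $\|T_{p_h}\|_{2\to2}^3$.

For closed transitive $\Gamma$, level-nonamenability is equivalent to nonamenability of $\Gamma$ [BLPS, TT]. Thus *a closed, transitive, nonunimodular group has $p_h<p_u$ if and only if it is nonamenable*.

### 1.1 The tilted critical values

Following [H20], we define the **tilted susceptibility** and its critical value by
$$\chi_{p,\lambda}=\max_x\sum_yT_p(x,y)\Delta(x,y)^\lambda,\qquad p_c(\lambda)=\sup\{p:\chi_{p,\lambda}<\infty\}.$$
The function $p_c(\lambda)$ is symmetric about $1/2$ and weakly increasing on $(-\infty,1/2]$, and $p_c(0)=p_c$. Its maximum $p_t=p_c(1/2)$ is the **tiltability threshold**.

The main results of [H20] are all deduced from the inequality $p_c(0)<p_c(\lambda)$ for $0<\lambda<1$. We extend this inequality to every pair of tilts, proving [H20, Conjecture 8.4]. In the next three theorems $\Gamma$ is an arbitrary nonunimodular quasi-transitive group.

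**Theorem 1.3.** *The function $\lambda\mapsto p_c(\lambda)$ is continuous and strictly increasing on $(-\infty,1/2]$. Moreover, there is $c>0$ such that*
$$c(\lambda'-\lambda)(1-\lambda-\lambda')\le p_c(\lambda')-p_c(\lambda)\le\lambda'-\lambda\qquad\text{for all }0\le\lambda\le\lambda'\le1/2.$$

In particular, $c(1/2-\lambda)^2\le p_t-p_c(\lambda)\le 1/2-\lambda$. Both exponents are attained, by the two groups acting on the $4$-regular tree in [H20, Section 8.1].

For $0<p<p_t$ let $\alpha_p=\sup\{\lambda:\chi_{p,\lambda}<\infty\}$, and set $\alpha_{p_t}=1/2$. For each fixed $p<p_t$, the first estimate below appears in [H20]. What is new is that the constants do not degenerate at $p_t$.

**Theorem 1.4.** *Uniformly in $p\in[p_c,p_t]$, $x\in V$ and $r\ge1$,*
$$\mathbf P_p\big(\Delta(x,y)\ge r\text{ for some }y\in K_x\big)\asymp r^{-\alpha_p}\qquad\text{and}\qquad\chi_{p,1/2}\asymp(\alpha_p-1/2)^{-2}.$$

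**Theorem 1.5.** $p_t=\min\{p_h,p_{2\to2}\}$.

The closest earlier work on these three theorems is by Hutchcroft and Pan [HP]. They treat products of a tree with an amenable Cayley graph, and the lamplighter on a tree. For those graphs they show that $\chi_{p,1/2}$ is finite whenever the crossing exponent exceeds $1/2$, and that $p_t=p_h=p_{2\to2}=p_u$. Their proofs use the symmetries of the tree.

Combining our theorems gives mean-field exponents at the heaviness transition.

**Corollary 1.6.** *Under the hypotheses of Theorem 1.2 we have $p_t=p_h$, and*
$$\chi_{p,1/2}\asymp(p_h-p)^{-1}\quad(p_c\le p<p_h),\qquad p_h-p_c(\lambda)\asymp(\lambda-1/2)^2\quad(0\le\lambda\le1).$$

### 1.2 Changing the group

Our last theorem answers [H20, Question 8.6]. Its special case in which $\Gamma$ is unimodular is the inequality $p_c<p_h$.

**Theorem 1.7.** *Let $\Gamma_0\subseteq\Gamma\subseteq\operatorname{Aut}(G)$ be quasi-transitive. Then $p_h(G,\Gamma)<p_h(G,\Gamma_0)$ if and only if $\Delta_\Gamma\ne\Delta_{\Gamma_0}$.*

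Here the modular functions are normalised as in [H20]. Terlov and Timár [TT] noticed that the statement fails for unnormalised ratios of stabiliser orbits, and proposed requiring instead that the two weight functions have unbounded ratio. Normalisation changes weights by bounded factors, so Theorem 1.7 also settles that version.

### 1.3 Organisation and overview

- Section 2 collects background. From [H20] we use only Sections 2, 3 and 5, so our argument includes a new proof that $p_c<p_t$. We use no result of [O].
- Section 3 proves Theorems 1.3 and 1.4. We show that a certain half-space susceptibility $A$ satisfies $A^{1/2}\le CA^{3/10}$, and is therefore bounded up to $p_t$. The device of comparing $p$ with a smaller parameter having almost the same exponent comes from [H20, Section 6.2].
- Section 4 shows that $T_{p_t}$ is finite in every norm that is strictly weaker than the tilted row sum. We insert *corridors*, weighted so as to cancel the cost of creating them. Such corridors are used at $p_c$ in [O]. Our way of counting them is in the spirit of Kesten's pattern theorem [K].
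- Section 5 proves Theorem 1.5 by a second-moment version of the Aizenman–Newman argument [AN].
- Section 6 deduces the remaining results, and Section 7 lists open problems.

## 2 Background, definitions, and basic tools

Throughout Sections 2–5, the graph $G$ and the nonunimodular quasi-transitive group $\Gamma$ are fixed. The symbols $\preceq,\succeq,\asymp$ hide positive constants depending on $G$, $\Gamma$ and any subscripts. We use the Harris and BK inequalities [Gr] freely, as well as the **tree-graph inequality** [AN]
$$\mathbf P_p(x\leftrightarrow y,\ x\leftrightarrow z)\le\sum_vT_p(x,v)T_p(v,y)T_p(v,z),$$
which holds in every graph. A connection **off** $S$ is one that uses no vertex of $S$.

### 2.1 The modular function and heights

We recall the following from [H20, Section 2.1]. Let $\mu$ be the probability measure on the orbits of $\Gamma$ for which $\mu\cdot\deg$ is stationary for the projection of simple random walk. Write $\mu(x)$ for the mass of the orbit of $x$, and set
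$$\Delta(x,y)=\frac{\mu(y)\,|\operatorname{Stab}_yx|}{\mu(x)\,|\operatorname{Stab}_xy|}.$$
This function is $\Gamma$-invariant, is harmonic in $y$, and satisfies the cocycle identity $\Delta(x,y)\Delta(y,z)=\Delta(x,z)$. If $\rho$ is a random vertex whose orbit has law $\mu$, the **tilted mass-transport principle** states that
$$\mathbb E\sum_yQ(y,\rho)=\mathbb E\sum_yQ(\rho,y)\Delta(\rho,y)\tag{2.1}$$
for every **invariant kernel** $Q$, that is, every $\Gamma$-invariant function $Q:V^2\to[0,\infty]$.

**Lemma 2.1.** *There is $h:V\to\mathbb R$ such that $h(y)-h(x)$ is a $\Gamma$-invariant function of $(x,y)$, $|h(y)-h(x)-\log\Delta(x,y)|\le1$, and every vertex has a strictly higher neighbour.*

*Proof.* Let $W$ be the set of vertices $x$ having a neighbour $y$ with $\Delta(x,y)>1$. It is non-empty and invariant, so $d(\cdot,W)$ is bounded. By harmonicity, a vertex outside $W$ lies in the same level as all its neighbours. Take $h=\log\Delta(o,\cdot)-\varepsilon\, d(\cdot,W)$ with $\varepsilon>0$ small. ∎

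Fix $0<a\le b$ such that every non-zero value of $|h(y)-h(x)|$ on an edge lies in $[a,b]$. Put
$$V_t=\{h\le t\},\qquad H_t=\{h>t\},\qquad L_t=\{t-b<h\le t\},$$
and let $K_x^t$ be the cluster of $x$ in the graph induced by $V_t$. It is empty if $h(x)>t$.

For any $x$ and $z$, the orbit of $x$ contains a vertex of height at least $h(z)$ within bounded distance of $z$. The Harris inequality therefore gives, for all $p\ge p_0>0$ and $s\in\mathbb R$,
$$\mathbf P_p(z\leftrightarrow H_{h(z)+s})\succeq_{p_0}\mathbf P_p(x\leftrightarrow H_{h(x)+s}).\tag{2.2}$$

### 2.2 Kernels and the tiltable phase

Products of kernels are matrix products, $Q^*$ is the transpose, and inequalities between kernels are entrywise. For an invariant kernel $Q$ define
$$m_\lambda(Q)=\max_x\sum_yQ(x,y)e^{\lambda(h(y)-h(x))},\qquad m=m_{1/2}.$$
We call the sums appearing in $m(Q)$ the **tilted row sums** of $Q$. Each $m_\lambda$ is submultiplicative. For $\lambda$ in a bounded set we have $m_\lambda(T_p)\asymp\chi_{p,\lambda}$, and (2.1) and the Schur test give
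$$m_\lambda(Q^*)\asymp m_{1-\lambda}(Q),\qquad\|Q\|_{2\to2}\le\sqrt{m(Q)m(Q^*)}\preceq m(Q).\tag{2.3}$$

Let $D$ be the adjacency matrix of $G$. We use the expansion
$$T_{p+\varepsilon}\le\sum_{n\ge0}\Big(\frac{\varepsilon}{1-p}T_pD\Big)^nT_p\qquad(0<\varepsilon<1-p)\tag{2.4}$$
from [H19, Lemma 2.4] and [H20, Section 3]. It shows that the condition $\chi_{p,\lambda}<\infty$ is open in $p<1$, and that
$$p_c(\lambda)-p\succeq(1-p)/\chi_{p,\lambda}\qquad\text{for }0\le\lambda\le1,\ p<p_c(\lambda).\tag{2.5}$$

**Proposition 2.2** ([H20, Sections 5.3–5.6]). *The function $\alpha_p$ is decreasing and left-continuous on $(0,p_t)$, with values in $(1/2,\infty)$. For $p$ in this interval, $\chi_{p,\lambda}<\infty$ if and only if $\max\{\lambda,1-\lambda\}<\alpha_p$. Moreover, writing $s=t-h(x)$,*
$$\mathbf E_p|K_x\cap L_t|\preceq_p\min\{e^{-\alpha_ps},e^{(\alpha_p-1)s}\}\qquad(s\in\mathbb R),\tag{2.6}$$
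$$\mathbf P_p\big(x\leftrightarrow H_t\text{ in }\{h\ge h(x)\}\big)\succeq_pe^{-\alpha_ps}\qquad(s\ge0).\tag{2.7}$$

In [H20] these estimates are stated for the height $\log\Delta$. To pass to $h$, cover $L_t$ by boundedly many of the layers used there for (2.6), and begin with boundedly many upward steps for (2.7).

Since $\{p:\alpha_p>\lambda\}$ is open, $\alpha_p$ is also right-continuous. It is therefore continuous on $(0,p_t)$.

### 2.3 Two inequalities valid on every graph

The first is a standard consequence of sprinkling.

**Lemma 2.3.** *Let $q<p$ and $X,Y\subseteq V$. Let $K_X$ be the set of vertices connected to $X$ in a $p$-percolation, and $K'_Y$ the set of vertices connected to $Y$ in an independent $q$-percolation. Then*
$$\mathbf P_p(X\leftrightarrow Y)\ge(p-q)\,\mathbb P(K_X\cap K'_Y\ne\emptyset).$$

*Proof.* In the monotone coupling, condition on the set $S$ of vertices that are $q$-connected to $Y$. Edges not touching $S$ are $p$-open with probability $p$. Edges with exactly one endpoint in $S$ are $p$-open with probability $(p-q)/(1-q)\ge p-q$. All these edges are independent.

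Consider the event that $X$ meets $S$ or is $p$-connected off $S$ to a neighbour of $S$. Its conditional probability is at least the probability that an independent $p$-percolation connects $X$ to $S$. On this event, at most one further edge needs to be $p$-open to connect $X$ to $Y$. ∎

The second is a weighted form of Hutchcroft's universal tightness theorem [H21, Section 2.1], proved by the same tree-splitting argument. It is also closely related to Gladkov's three-point inequality [Gl]. We write $f(S)=\sum_{y\in S}f(y)$.

**Lemma 2.4.** *Let $f:V\to[0,\infty)$ and $\sigma^2=\langle f,T_pf\rangle<\infty$. Then for every $x$,*
$$\mathbf E_p[f(K_x)^2]\le15\,\sigma\,\mathbf E_p[f(K_x)].$$

*Proof.* We may assume that $\sigma>0$. Since $\sigma^2$ is the expected sum of $f(K)^2$ over all clusters $K$, the event $\mathcal M$ that some cluster has mass at least $2\sigma$ has probability at most $1/4$.

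Suppose that $f(K_x)>s+4\sigma$ with $s\ge0$, and take a finite open tree rooted at $x$ of mass greater than $s+4\sigma$. Choose a vertex $u$ whose subtree has mass at least $2\sigma$, while the subtree of each child of $u$ has mass less than $2\sigma$. Attach subtrees of children to $u$ one at a time until the mass reaches $2\sigma$. The resulting tree witnesses $\mathcal M$. The attached subtrees have total mass less than $4\sigma$, so the remaining edges witness $f(K_x)>s$. By the BK inequality,
$$\mathbf P_p(f(K_x)>s+4\sigma)\le\tfrac14\,\mathbf P_p(f(K_x)>s).$$
Hence
$$\mathbf E_p[f(K_x)^2]=\int_0^\infty2s\,\mathbf P_p(f(K_x)>s)\,ds\le\sum_{n\ge0}8\sigma(n+1)4^{-n}\,\mathbf E_p[f(K_x)].$$
The series equals $128\sigma/9$. ∎

## 3 Uniform analysis of the tiltable phase

For $0<p\le p_t$ define
$$A_p=\sup_{x,\ t\ge h(x)}e^{\alpha_p(t-h(x))}\,\mathbf E_p|K_x^t\cap L_t|,\qquad U_p=\sup_{x,\ t\in\mathbb R}e^{\alpha_p(t-h(x))}\,\mathbf P_p(x\leftrightarrow H_t).$$
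A path can leave $V_t$ only from $L_t$, so $1\le U_p\le A_p$. By (2.6), $A_p<\infty$ for $p<p_t$. The main estimate of the paper is the following.

**Proposition 3.1.** *For every $p_0\in(0,p_t)$ we have $\sup_{p_0\le p\le p_t}A_p<\infty$.*

For the rest of this section $p\in[p_0,p_t]$, and constants may depend on $p_0$ but not on $p$. We abbreviate $\alpha=\alpha_p$, $A=A_p$ and $U=U_p$. Note that $1/2\le\alpha\le\alpha_{p_0}$.

### 3.1 Path decompositions

Let $B(x,z)=\mathbf P_p(z\in K_x^{h(z)})$. For $k\ge0$, let $B_k$ be the restriction of $B$ to pairs with $z\in L_{h(x)+kb}$, and let $B_{\le n}=B_0+\dots+B_n$. For $\lambda$ in a bounded set, the definition of $A$ gives
$$m_\lambda(B_k)\preceq Ae^{(\lambda-\alpha)kb}.\tag{3.1}$$

We use two decompositions as in [H20, Section 5.4]. Cutting an open simple path at a highest vertex and applying BK gives
$$T_p\le BB^*,\qquad\mathbf P_p(y\in K_x^t)\le\sum_{z\in V_t}B(x,z)B(y,z).\tag{3.2}$$
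Cutting instead at the first vertex above height $h(x)+(k-1)b$ gives $B\le B_{\le k-1}+B_kB$ for $k\ge2$. Thus, if $\bar B$ is any convex combination of $B_2,\dots,B_{n+1}$, then $B\le B_{\le n}+\bar BB$. Each factor $\bar B$ raises the height by more than $b$, so every entry of $\bar B^iB$ vanishes for large $i$. Iteration therefore yields
$$B\le\sum_{i\ge0}\bar B^{\,i}B_{\le n}.\tag{3.3}$$

For $t\ge h(x)$ put
$$Y_t(x)=\sum_{y\in K_x^t}e^{-2\alpha(t-h(y))},$$
so that $|K_x^t\cap L_t|\preceq Y_t(x)$.

**Lemma 3.2.** *If $s=t-h(x)\ge0$, then $\mathbf E_p[Y_t(x)]\preceq A^2e^{-\alpha s}$ and $\mathbf E_p[Y_t(x)^2]\preceq A^6e^{-\alpha s}$.*

*Proof.* By (3.2),
$$\mathbf E_p[Y_t(x)]\le e^{-2\alpha s}\sum_{k\le s/b+1}m_{2\alpha}(B_k)\cdot m_{2\alpha}(B^*).$$
The sum is $\preceq Ae^{\alpha s}$ by (3.1). Since $3\alpha\ge3/2$, we also have
$$m_{2\alpha}(B^*)\asymp m_{1-2\alpha}(B)\preceq A\sum_{k\ge0}e^{(1-3\alpha)kb}\preceq A.$$
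This proves the first bound. The tree-graph inequality in $V_t$ then gives
$$\mathbf E_p[Y_t(x)^2]\le\sum_{v\in V_t}\mathbf P_p(v\in K_x^t)\,\mathbf E_p[Y_t(v)]^2\preceq A^4\,\mathbf E_p[Y_t(x)].\qquad∎$$

**Lemma 3.3.** *For every $z\in V$, $S\subseteq V$ and $N\in\mathbb R$,*
$$\mathbf P_p(z\leftrightarrow H_N\text{ off }S)\ge\mathbf P_p(z\leftrightarrow H_N)-U^2e^{-\alpha(N-h(z))}\sum_{v\in S}e^{-2\alpha(h(z)-h(v))}.$$

*Proof.* If $z$ is connected to $H_N$ but not off $S$, then $\{z\leftrightarrow v\}$ and $\{v\leftrightarrow H_N\}$ occur disjointly for some $v\in S$. These events have probabilities at most $Ue^{-\alpha(h(z)-h(v))}$ and $Ue^{-\alpha(N-h(v))}$. Apply BK and sum over $v$. ∎

### 3.2 The bootstrap

The function $\alpha_p$ is continuous, monotone and bounded on $[p_0/2,p_t)$, so it is uniformly continuous there. Hence there is a finite set $\mathcal Q\subset(0,p_t)$ such that for each $p\in[p_0,p_t)$ we can choose $q\in\mathcal Q$ with
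$$p-q\succeq1\qquad\text{and}\qquad\alpha\le\beta:=\alpha_q\le\tfrac{21}{20}\alpha.\tag{3.4}$$
Since $\mathcal Q$ is finite, the constants in Proposition 2.2 at the parameter $q$ are uniform, and $m(T_q)\preceq1$.

**Lemma 3.4.** *For $p\in[p_0,p_t)$ we have $U\preceq A^{1/20}$.*

**Lemma 3.5.** *For $p\in[p_0,p_t)$ we have $A^{1/2}\preceq UA^{1/4}$.*

*Proof of Proposition 3.1 given Lemmas 3.4 and 3.5.* For $p<p_t$ we have $A<\infty$ and $A^{1/2}\preceq A^{3/10}$, so $A\preceq1$. In particular,
$$\mathbf E_p|K_x^t\cap L_t|\preceq e^{-(t-h(x))/2}.$$
Connection probabilities are left-continuous in $p$, so this bound persists at $p_t$. ∎

To prove Lemma 3.4 we concatenate two nearly extremal connections. We leave a buffer between them, which removes the need for a gluing inequality of the kind proposed in [KN].

*Proof of Lemma 3.4.* We may assume that $U>2$. Choose $x$ and $t$ with
$$\mathbf P_p(x\leftrightarrow H_t)\ge\tfrac12Ue^{-\alpha s},\qquad s=t-h(x).$$
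Necessarily $s>0$. Let $\ell\ge b$ and $N=t+\ell+s$.

Let $\mathcal F$ be generated by $S=K_x^t$ and the states of the edges touching $S$. Given $\mathcal F$, the graph $G\setminus S$ carries an independent $p$-percolation. On the event $\{x\leftrightarrow H_t\}\in\mathcal F$, choose a vertex $y\in L_{t+b}$ joined to $S$ by an open edge.

By (2.7), a $q$-percolation on $G\setminus S$ connects $y$ to $L_{t+\ell+b}$ with probability $\succeq e^{-\beta\ell}$. For each $z\in L_{t+\ell+b}$ we have $s-b\le N-h(z)\le s$, so (2.2) and Lemma 3.3 give
$$\mathbf P_p(z\leftrightarrow H_N\text{ off }S\mid\mathcal F)\ge c_1Ue^{-\alpha s}-C_1U^2e^{-\alpha s-2\alpha\ell}\,Y_t(x).$$
Apply Lemma 2.3 in $G\setminus S$ with $X=H_N$ and $Y=\{y\}$. On $\{x\leftrightarrow H_t\}$ we obtain
$$\mathbf P_p(x\leftrightarrow H_N\mid\mathcal F)\ge c_2e^{-\beta\ell-\alpha s}\big(c_1U-C_1U^2e^{-2\alpha\ell}\,Y_t(x)\big).$$
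Integrating over this event and using Lemma 3.2,
$$Ue^{-\alpha(2s+\ell)}\ge\mathbf P_p(x\leftrightarrow H_N)\ge c_2U^2e^{-\beta\ell-2\alpha s}\big(c_1/2-C_2A^2e^{-2\alpha\ell}\big).$$
Define $\ell$ by $e^{\alpha\ell}=C_3A$, with $C_3$ large enough that $\ell\ge b$ and the last bracket is at least $c_1/4$. Then $U\preceq e^{(\beta-\alpha)\ell}\preceq A^{1/20}$ by (3.4). ∎

*Proof of Lemma 3.5.* Choose $x$ and $t$, with $s=t-h(x)\ge0$, such that $S=K_x^t\cap L_t$ satisfies $\mathbb E|S|\ge\frac12Ae^{-\alpha s}$. Lemma 3.2 gives $\mathbb E|S|^2\preceq A^5\,\mathbb E|S|$. Define $\ell\ge0$ by $e^{\beta\ell}=A^5$.

Let $Z$ be the set of vertices connected to $H_{t+\ell}$ in an independent $q$-percolation, and let $W=|S\cap Z|$. By (2.7), $\mathbb EW\succeq e^{-\beta\ell}\,\mathbb E|S|$.

We next bound the second moment. If $y,y'\in Z$, then either they have disjoint connections to $H_{t+\ell}$, or some vertex $u$ has disjoint connections to $y$, to $y'$ and to $H_{t+\ell}$. Moreover, $\mathbb P(u\in Z)\preceq e^{-\beta(t+\ell-h(u))}$ for every $u$. Writing $f_u=T_q(u,\cdot)\mathbf 1_{L_t}$, the BK inequality gives
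$$\mathbb EW^2\preceq e^{-2\beta\ell}\,\mathbb E|S|^2+e^{-\beta\ell}\sum_ue^{\beta(h(u)-t)}\,\mathbb E[f_u(S)^2].\tag{3.5}$$

By (2.6),
$$\|f_u\|_2^2\le\|f_u\|_\infty\|f_u\|_1\preceq e^{-\beta(h(u)-t)}\,e^{(1-\beta)(h(u)-t)}.$$
The matrix $\mathbf P_p(y'\in K_y^t)$, indexed by $y,y'\in L_t$, is symmetric and has row sums at most $A$. Its operator norm is therefore at most $A$. Lemma 2.4, applied in $V_t$, now yields
$$\mathbb E[f_u(S)^2]\preceq A^{1/2}e^{(1/2-\beta)(h(u)-t)}\,\mathbb E[f_u(S)].$$
The sum in (3.5) is consequently at most a constant times
$$A^{1/2}\,\mathbb E\sum_{y\in S}\sum_uT_q(y,u)e^{(h(u)-t)/2}\le A^{1/2}\,m(T_q)\,\mathbb E|S|.$$
By our choice of $\ell$, it follows that $\mathbb EW^2\preceq A^{1/2}e^{-\beta\ell}\,\mathbb E|S|$.

Lemma 2.3 and the Cauchy–Schwarz inequality give
$$Ue^{-\alpha(s+\ell)}\ge\mathbf P_p(x\leftrightarrow H_{t+\ell})\succeq\mathbb P(W>0)\ge\frac{(\mathbb EW)^2}{\mathbb EW^2}\succeq A^{1/2}e^{-\beta\ell-\alpha s}.$$
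Hence $A^{1/2}\preceq Ue^{(\beta-\alpha)\ell}\le UA^{1/4}$. ∎

### 3.3 Consequences

Since $U_{p_t}<\infty$, we have $p_t<1$, and clusters at $p_t$ have heights bounded above almost surely. They are therefore light, by Lemma 3.2. Together with (2.3) and (2.4), this gives
$$p_t\le\min\{p_h,p_{2\to2}\}\qquad\text{and}\qquad\chi_{p_t,1/2}=\infty.\tag{3.6}$$

Now take $p_0=p_c/2$. If $\lambda\in[0,1]$ and $\alpha>\max\{\lambda,1-\lambda\}$, then (3.2), (2.3) and (3.1) give
$$\chi_{p,\lambda}\preceq m_\lambda(B)\,m_{1-\lambda}(B)\preceq\frac1{(\alpha-\lambda)(\alpha+\lambda-1)}.\tag{3.7}$$

*Proof of Theorem 1.3.* By (3.6) and left-continuity, $\chi_{p,1/2}\to\infty$ as $p\uparrow p_t$. Thus (3.7) forces $\alpha_p\to1/2$.

By Proposition 2.2, $\alpha_p$ is the exponential decay rate of $\mathbf P_p(x\leftrightarrow H_t)$. Increasing events satisfy $\mathbf P_{p^\theta}(\cdot)\le\mathbf P_p(\cdot)^\theta$ for $\theta\ge1$ [Gr, Theorem 2.38], so $\alpha_{p^\theta}\ge\theta\alpha_p$. It follows that $p\mapsto\alpha_p$ is a decreasing homeomorphism from $(0,p_t]$ onto $[1/2,\infty)$. For $\lambda\le1/2$, Proposition 2.2 identifies $p_c(\lambda)$ as the preimage of $1-\lambda$. This proves continuity and strict monotonicity.

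Let $0\le\lambda<\lambda'\le1/2$. The lower bound follows by applying (2.5) and (3.7) with tilt $\lambda'$ at $p=p_c(\lambda)$, where $\alpha=1-\lambda$. For the upper bound, write $p=p_c(\lambda')$ and $p^\theta=p_c(\lambda)$. Then $\theta\le(1-\lambda)/(1-\lambda')$, so
$$p-p^\theta\le(\theta-1)\,p\log(1/p)\le\tfrac2e(\lambda'-\lambda).\qquad∎$$

*Proof of Theorem 1.4.* The first assertion follows from the estimate
$$\mathbf P_p(x\leftrightarrow H_{h(x)+s})\asymp e^{-\alpha s}\qquad(s\ge0).\tag{3.8}$$
The upper bound in (3.8) is Proposition 3.1.

For the lower bound, we claim that $m_\alpha(B_k)\ge1$ for every $k\ge2$. Otherwise (3.3) would give $m_{1-\alpha}(B)\le m_\alpha(B)<\infty$. Then $\chi_{p,\alpha}<\infty$ by (3.2), contradicting Proposition 2.2 or (3.6).

So for each $k\ge2$ there is $x$ such that $\mathbf E_p|K_x^t\cap L_t|\ge e^{-\alpha kb}$, where $t=h(x)+kb$. By Lemma 3.2 and Cauchy–Schwarz, this set is non-empty with probability $\succeq e^{-\alpha kb}$. Choosing $k$ with $s\le(k-1)b\le s+b$ and applying (2.2) proves (3.8).

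The upper bound on $\chi_{p,1/2}$ is (3.7). For the lower bound, let $p<p_t$ and put $Z_\lambda(x)=\sum_{y\in K_x}\Delta(x,y)^\lambda$, which is almost surely finite for $\lambda\ge1/2$. Let $X$ be either $Z_{1/2}/Z_1$ or $Z_1^{-1/2}$. In both cases $X(y)=\Delta(x,y)^{1/2}X(x)$ for $y\in K_x$. Apply (2.1) to
$$Q(x,y)=\Delta(x,y)^{1/2}\,\mathbf E_p[X(x)\mathbf 1(x\leftrightarrow y)].$$
This gives $\mathbb E[Z_{1/2}X]=\mathbb E[Z_1X]$ when used for the transpose $Q^*$, all variables being evaluated at $\rho$. Using both choices of $X$ and Jensen's inequality,
$$\chi_{p,1/2}\ge\mathbb E[Z_{1/2}]=\mathbb E\big[Z_{1/2}^2/Z_1\big]\ge\mathbb E\big[Z_{1/2}Z_1^{-1/2}\big]^2=\mathbb E\big[Z_1^{1/2}\big]^2.$$
Finally, $Z_1\ge\sup_{y\in K_\rho}\Delta(\rho,y)$, so (3.8) gives
$$\mathbb E\big[Z_1^{1/2}\big]\succeq\int_0^\infty e^{(1/2-\alpha)s}\,ds=(\alpha-1/2)^{-1}.\qquad∎$$

## 4 Corridors at the tiltability threshold

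Call a $[0,\infty]$-valued function $\|\cdot\|$ on invariant kernels an **admissible norm** if it is monotone, positively homogeneous, countably subadditive and submultiplicative, and satisfies
$$\|Q^*\|\preceq\|Q\|\preceq m(Q).$$
By (2.3), the $\ell^2$ operator norm is admissible.

**Proposition 4.1.** *Let $\|\cdot\|$ be an admissible norm with $\inf\{\|Q\|:m(Q)=1\}=0$. Then $\|T_p\|<\infty$ for some $p>p_t$.*

Throughout this section $p=p_t$, so that $\alpha=1/2$, and constants may depend on the norm. By (3.1) and Proposition 3.1, $\|B_k\|\preceq1$ for all $k$. Our aim is to find a convex combination of these kernels with norm less than one.

### 4.1 Two preparatory lemmas

**Lemma 4.2.** *Suppose that $S\subseteq\{h<h(z)\}$ and $\sum_{v\in S}e^{h(v)-h(z)}\le R$. Then for all $N\ge h(z)$,*
$$\mathbf P_{p_t}(z\leftrightarrow H_N\text{ off }S)\succeq_Re^{-(N-h(z))/2}.$$

*Proof.* Take a path of $j$ strictly upward steps from $z$ to a vertex $z'$. It avoids $S$. If $h(z')\le N$, then (3.8) and Lemma 3.3 give
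$$\mathbf P_{p_t}(z'\leftrightarrow H_N\text{ off }S)\ge(c-CRe^{-ja})\,e^{-(N-h(z'))/2}.$$
Choose $j=j(R)$ so that the bracket is at least $c/2$, and open the path using the Harris inequality. If $h(z')>N$, opening the path already suffices. ∎

We write $\gamma^-$, $\gamma^+$ and $\gamma^\circ$ for the first vertex, the last vertex and the set of interior vertices of a path $\gamma$.

**Lemma 4.3.** *Assume the hypothesis of Proposition 4.1. There is a constant $C_0$ such that for every $\delta>0$ there are an invariant set $\mathcal P$ of simple paths, of bounded length at least $2$, and an invariant function $\theta:\mathcal P\to(0,\infty)$, with the following properties.*

1. *For every $\gamma\in\mathcal P$ and $v\in\gamma^\circ$ we have $h(\gamma^-)<h(v)<h(\gamma^+)$.*
2. *For every $\gamma\in\mathcal P$ we have $\sum_{v\in\gamma}e^{h(v)-h(\gamma^+)}\le C_0$.*
3. *The kernel $J(y,z)=\sum_{\gamma^-=y,\,\gamma^+=z}\theta(\gamma)$ has all tilted row sums at least $1$, and $\|J\|\le\delta$.*

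*Proof.* Take $Q$ with $m(Q)=1$ and very small norm. By truncation, we may assume instead that $Q$ has finite range and $m(Q)\ge1/2$. Multiply $Q$ on the left by the kernel $\mathbf 1(d(x,y)\le r_0)$, where every ball of radius $r_0$ meets every orbit, and rescale by a constant. This produces a kernel $Q'$ of some finite range $r$, with arbitrarily small norm and all tilted row sums at least $1$.

Let $F$ be an invariant kernel supported on strictly upward edges, with all tilted row sums equal to $1$. Then $\|F^n\|\preceq m(F^n)=1$ for all $n$. So, for a suitable $Q'$, the kernel $J=F^{n_1}Q'F^{n_2}$ satisfies the bounds in item 3 for all $n_1$ and $n_2$.

If $J(y,z)>0$, there is a walk from $y$ to $z$ consisting of $n_1$ upward steps, at most $r$ arbitrary steps, and $n_2$ upward steps. Choose $n_1>rb/a$, so that all vertices after the first are higher than $y$. At most $n_1+r$ vertices precede the final climb, and each has height at most $h(z)-n_2a+rb$. For large $n_2$, the loop-erasure of the walk therefore has length at least $2$ and satisfies items 1 and 2 with $C_0=1+(1-e^{-a})^{-1}$.

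To define $\mathcal P$ and $\theta$, divide $J(y,z)$ equally among all simple paths from $y$ to $z$ that have length between $2$ and $n_1+r+n_2$ and satisfy items 1 and 2. ∎

### 4.2 Proof of Proposition 4.1

Fix $R\ge1$ and $\delta\in(0,1)$, and take $\mathcal P,\theta,J$ from Lemma 4.3. No implicit constant below depends on $\delta$, or on the parameter $\varepsilon$ that we now introduce.

Call $\gamma\in\mathcal P$ **sealed** if its edges are open and all other edges touching $\gamma^\circ$ are closed. This has some probability $w(\gamma)>0$. Independently of each other and of the percolation, **mark** the paths $\gamma\in\mathcal P$ with probabilities $\varepsilon\theta(\gamma)/w(\gamma)$. There are finitely many orbits of paths in $\mathcal P$. We can therefore choose $\varepsilon\in(0,1)$ so small that, for each $\gamma$, the marking probabilities of the paths sharing an edge with $\gamma$ sum to at most $1/2$. A **corridor** is a sealed marked path. Thus $\gamma$ is a corridor with probability $\varepsilon\theta(\gamma)$.

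Call $(x,v)$ **gated** in a configuration if some open simple path from $x$ to $v$ in $V_{h(v)}$ traverses a corridor $\gamma$ from $\gamma^-$ to $\gamma^+$, and stays in $V_{h(\gamma^-)}$ until it reaches $\gamma^-$. The parts of such a path before and after $\gamma$ are disjoint and use no edge touching $\gamma^\circ$. Independence and the BK inequality give
$$\mathbb P\big((x,v)\text{ is gated}\big)\le\varepsilon\,(BJB)(x,v).\tag{4.1}$$

Let $\omega^t$ be the configuration obtained by closing every edge that touches $H_t$. With $t=h(v)$, split the event $\{v\in K_x^t\}$ into three cases:

- **big:** $Y_t(x)>R$;
- **gate:** $Y_t(x)\le R$ and $(x,v)$ is gated in $\omega^t$;
- **free:** $Y_t(x)\le R$ and $(x,v)$ is not gated in $\omega^t$.

This gives a decomposition $B=B^{\rm big}+B^{\rm gate}+B^{\rm free}$ into invariant kernels. Note that if $Y_t(x)\le R$, then the number of edges from $K_x^t$ to $H_t$ is $\preceq R$.

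**The big part.** Put $t=h(x)+kb$. If the big case occurs for some $v\in L_t$, then $v\in K_x^t$ and $Y_t(x)>Re^{-b}$. Hence $\sum_vB_k^{\rm big}(x,v)\preceq\mathbb E[Y_t(x)^2]/R$, and Lemma 3.2 gives
$$\|B_k^{\rm big}\|\preceq m(B_k^{\rm big})\preceq1/R.\tag{4.2}$$

**The gate part.** Given that the gate case occurs, all edges from $K_x^t$ to $H_t$ are closed with probability $\succeq_R1$. When they are, $(x,v)$ is gated in the full configuration. Thus $B^{\rm gate}\preceq_R\varepsilon BJB$ by (4.1). None of the three factors lowers the height, so for $n\ge1$,
$$\|B^{\rm gate}_{\le n+1}\|\preceq_R\varepsilon\,\|B_{\le n+1}\|^2\,\|J\|\preceq\varepsilon n^2\delta.\tag{4.3}$$

**The free part.** We claim that
$$\|B^{\rm free}\|\preceq m(B^{\rm free})\preceq_R1/\varepsilon.\tag{4.4}$$
Fix $x$ and $N$. For $\gamma\in\mathcal P$ with $y=\gamma^-$, $z=\gamma^+$ and $h(z)\le N$, write $S=K_x^{h(y)}$. Let $\mathcal E_\gamma$ be the event that

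1. the free case occurs for $(x,y)$;
2. $\gamma$ is a corridor, and no other marked path shares an edge with $\gamma$;
3. the first edge of $\gamma$ is the only open edge from $S$ to $H_{h(y)}$;
4. $z$ is connected to $H_N$ off $S\cup\gamma^\circ$.

Condition 1 is determined by $S$, the edges inside $V_{h(y)}$ that touch $S$, and the marks of paths inside $V_{h(y)}$. Given this information, condition 2 has probability at least $\varepsilon\theta(\gamma)/2$, because $\gamma^\circ\subseteq H_{h(y)}$. Given also condition 2, condition 3 has probability $\succeq_R1$. No edge used in condition 4 has yet been examined, so Lemma 4.2 applies with $R+C_0$ in place of $R$. Therefore
$$\mathbb P(\mathcal E_\gamma)\succeq_R\varepsilon\,B^{\rm free}(x,y)\,\theta(\gamma)\,e^{-(N-h(z))/2}.$$

The events $\mathcal E_\gamma$ are disjoint. Indeed, suppose that $\mathcal E_\gamma$ and $\mathcal E_{\tilde\gamma}$ both occur with $\gamma\ne\tilde\gamma$, and that $\tilde y=\tilde\gamma^-$ has $h(\tilde y)\ge h(y)$. By condition 2 the two paths share no edge, so condition 3 rules out $h(\tilde y)=h(y)$.

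Take an open simple path from $x$ to $\tilde y$ in $V_{h(\tilde y)}$. It must leave $S$ through the first edge of $\gamma$, and then follow $\gamma$ until it ends or reaches $z$. It cannot end in $\gamma^\circ$, since the first edge of $\tilde\gamma$ would then be an edge of $\gamma$. So it traverses all of $\gamma$, and $(x,\tilde y)$ is gated in $\omega^{h(\tilde y)}$. This contradicts condition 1 for $\tilde\gamma$.

Each $\mathcal E_\gamma$ implies $x\leftrightarrow H_N$, which has probability $\preceq e^{-(N-h(x))/2}$. Summing over $\gamma$ and letting $N\to\infty$, we obtain
$$\varepsilon\sum_{y,z}B^{\rm free}(x,y)\,J(y,z)\,e^{(h(z)-h(x))/2}\preceq_R1.$$
The tilted row sums of $J$ are at least $1$, so (4.4) follows.

**Conclusion.** Let $n=\lceil\varepsilon^{-1}\delta^{-1/2}\rceil$ and $\bar B=\frac1n\sum_{k=2}^{n+1}B_k$. By (4.2)–(4.4),
$$\|\bar B\|\le\frac CR+C_R\Big(\varepsilon n\delta+\frac1{\varepsilon n}\Big)\le\frac CR+3C_R\sqrt\delta.$$
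Choose first $R$ large and then $\delta$ small, so that $\|\bar B\|<1$. Then $\|B\|<\infty$ by (3.3), and $\|T_{p_t}\|<\infty$ by (3.2). Since $p_t<1$ and $\|D\|<\infty$, the proposition follows from (2.4). ∎

## 5 The mean-field bound in finite unions of levels

By (3.6), Theorem 1.5 is a consequence of the following estimate.

**Proposition 5.1.** *If $p<p^*<\min\{p_h,p_{2\to2}\}$, then $\chi_{p,1/2}\preceq\|T_{p^*}\|_{2\to2}^4/(p^*-p)$.*

The quantity $\psi(g)=h(gx)-h(x)$ does not depend on $x$, and defines a homomorphism $\psi:\Gamma\to\mathbb R$. Its image lies in the group generated by the finitely many edge increments of $h$, so we may identify the image with $\mathbb Z^r$. Let $\Gamma_{\rm lev}=\ker\psi$. The orbits of $\Gamma_{\rm lev}$ are indexed by $\mathcal O\times\mathbb Z^r$, where $\mathcal O$ is the set of $\Gamma$-orbits, and each of them lies in a single level.

Let $\Lambda$ be a finite union of $\Gamma_{\rm lev}$-orbits, with a set of representatives $\mathcal R$. Put $\pi(x)=\mu(x)/\Delta(o,x)$, so that $\pi(x)|\operatorname{Stab}_xy|=\pi(y)|\operatorname{Stab}_yx|$. All vertex stabilisers lie in $\Gamma_{\rm lev}$. Considering one orbit of pairs at a time, we see that
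$$\sum_{x\in\mathcal R}\pi(x)\sum_{y\in\Lambda}Q(x,y)=\sum_{x\in\mathcal R}\pi(x)\sum_{y\in\Lambda}Q(y,x)\tag{5.1}$$
for every non-negative $\Gamma_{\rm lev}$-invariant $Q$.

Equip the finite-dimensional space of $\Gamma_{\rm lev}$-invariant functions on $\Lambda$ with the inner product $(\phi,\phi')=\sum_{x\in\mathcal R}\pi(x)\phi(x)\phi'(x)$. Let $T_p^\Lambda$ be the two-point function of the graph induced by $\Lambda$, and set
$$\kappa_\Lambda(p)=\sup\{(\phi,T_p^\Lambda\phi):\phi\ge0,\ (\phi,\phi)=1\}.$$

Each component of $\Lambda$ is quasi-transitive, and infinite subsets of $\Lambda$ are heavy. So every infinite component has critical probability at least $p_h$. On a quasi-transitive graph the expected cluster size is finite below the critical probability [AV], so $\kappa_\Lambda(p)<\infty$ for $p<p_h$. In this case $T_p^\Lambda$ is self-adjoint by (5.1), and the Perron–Frobenius theorem provides a non-negative eigenfunction with eigenvalue $\kappa_\Lambda(p)$.

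**Lemma 5.2.** *If $p<p'<\min\{p_h,p_{2\to2}\}$, then $\kappa_\Lambda(p')\ge(p'-p)\,\kappa_\Lambda(p)^2\,\|T_p\|_{2\to2}^{-4}$.*

*Proof.* Write $T=T_p^\Lambda$ and $\kappa=\kappa_\Lambda(p)$. Take $\phi\ge0$ with $T\phi=\kappa\phi$ and $(\phi,\phi)=1$. For two independent $p$-percolations on $\Lambda$, let $I_{x,y}=|K_x\cap K'_y|$, and put
$$\Sigma_j=\sum_{x\in\mathcal R}\pi(x)\sum_{y\in\Lambda}\phi(x)\phi(y)\,\mathbb E\big[I_{x,y}^j\mathbf 1(I_{x,y}>0)\big],\qquad j=0,1,2.$$
Lemma 2.3 gives $\kappa_\Lambda(p')\ge(p'-p)\Sigma_0$. Also $\Sigma_1=(\phi,T^2\phi)=\kappa^2$.

Let $\tau(x,u,u')$ be the probability that $x,u,u'$ lie in the same cluster in $\Lambda$. Expanding $I_{x,y}^2$ and using (5.1) to exchange the roles of $x$ and $u$, we get
$$\Sigma_2=\sum_{u\in\mathcal R}\pi(u)\sum_{u'}\Big(\sum_x\phi(x)\,\tau(x,u,u')\Big)^2.$$
By the tree-graph inequality, the inner sum is at most $\kappa\,(Tg_u)(u')$, where $g_u(v)=\phi(v)T(v,u)$. Using (5.1) again,
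$$\Sigma_2\le\kappa^2\|T\|_{2\to2}^2\sum_{u\in\mathcal R}\pi(u)\|g_u\|_2^2=\kappa^2\|T\|_{2\to2}^2\sum_{v\in\mathcal R}\pi(v)\phi(v)^2\sum_uT(v,u)^2\le\kappa^2\|T_p\|_{2\to2}^4.$$
The lemma follows, since $\Sigma_0\ge\Sigma_1^2/\Sigma_2$ by Cauchy–Schwarz. ∎

*Proof of Proposition 5.1.* Let $M=\|T_{p^*}\|_{2\to2}^4/(p^*-p)$ and $p_i=p^*-2^{-i}(p^*-p)$. If $\kappa_\Lambda(p)\ge4M$, then Lemma 5.2 gives $\kappa_\Lambda(p_i)\ge2^{i+2}M$ for all $i$ by induction. This contradicts $\kappa_\Lambda(p^*)<\infty$. Hence $\kappa_\Lambda(p)\le4M$ for every $\Lambda$.

Now take $\Lambda$ to be the union of the orbits indexed by $\mathcal O\times\{-n,\dots,n\}^r$, and use the test function $\phi=\Delta(o,\cdot)^{1/2}$. Since $\pi\phi^2=\mu$, we obtain
$$\frac1{(2n+1)^r}\sum_{x\in\mathcal R}\mu(x)\sum_yT_p^\Lambda(x,y)\,\Delta(x,y)^{1/2}\le4M.$$
The $\mathbb Z^r$-index changes by a bounded amount along each edge. So for each fixed radius, the proportion of $x\in\mathcal R$ whose ball of that radius lies in $\Lambda$ tends to $1$. Letting $n$ and then the radius tend to infinity gives
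$$\mathbb E\sum_yT_p(\rho,y)\Delta(\rho,y)^{1/2}\le4M.\qquad∎$$

## 6 Completing the proofs

*Proof of Theorem 1.2.* Let $\mathcal H$ be a nonamenable component of the graph induced by a union of $k$ levels. Each image of $\mathcal H$ under $\Gamma$ is a component of a translate of this union. A given vertex lies in at most $k$ such translates, and hence in at most $k$ images.

Let $P_{\mathcal H'}$ be the transition matrix of simple random walk on $\mathcal H'$, extended by zero. Define the invariant kernel
$$Q_n=\sum_{\mathcal H'}P_{\mathcal H'}^n,$$
where the sum runs over the distinct images of $\mathcal H$. Since $h$ is bounded on $\mathcal H$, we have $m(Q_n)\asymp_{\mathcal H}1$. On the other hand, $\|Q_n\|_{2\to2}\le k\|P_{\mathcal H}^n\|_{2\to2}$ by Cauchy–Schwarz. This tends to zero, because a nonamenable graph of bounded degree has spectral radius less than one [LP, Chapter 6].

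Proposition 4.1 now gives $p_t<p_{2\to2}$. By Theorem 1.5, $p_h=p_t$, and by Theorem 1.3, $p_c<p_t$. ∎

*Proof of Corollary 1.6.* We have just seen that $p_t=p_h<p_{2\to2}$. The upper bound on $\chi_{p,1/2}$ follows from Proposition 5.1 by letting $p^*\uparrow p_h$, and the lower bound is (2.5). For the last assertion, compare these bounds with Theorem 1.4 at $p=p_c(\lambda)$, where $\alpha_p-1/2=|\lambda-1/2|$. ∎

*Proof of Theorem 1.7.* Write $\Delta=\Delta_\Gamma$ and $\Delta_0=\Delta_{\Gamma_0}$. If these agree then so do the thresholds, so suppose that they differ.

The stationary measure on $\Gamma_0$-orbits projects to the stationary measure on $\Gamma$-orbits. We may therefore use the same random root $\rho$ in (2.1) for both groups. For every $\Gamma$-invariant kernel $Q$, this gives
$$\mathbb E\sum_yQ(\rho,y)\Delta_0(\rho,y)=\mathbb E\sum_yQ(\rho,y)\Delta(\rho,y).\tag{6.1}$$
Taking $Q$ to be the indicator of an orbit of pairs shows that $\Delta_0\equiv1$ would imply $\Delta\equiv1$. So $\Gamma_0$ is nonunimodular. If $\Gamma$ is unimodular, then
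$$p_h(G,\Gamma)=p_c<p_t(G,\Gamma_0)\le p_h(G,\Gamma_0).$$

Suppose then that $\Gamma$ is nonunimodular, and define
$$\|Q\|_0=\max_x\sum_yQ(x,y)\Delta_0(x,y)^{1/2}.$$
We have $2\Delta_0^{1/2}\le\Delta^{1/2}+\Delta^{-1/2}\Delta_0$. Applying (6.1) to the kernel $Q(x,y)\Delta(x,y)^{-1/2}$ therefore shows that $\|Q\|_0\preceq m(Q)$. Also $\|Q^*\|_0\asymp\|Q\|_0$, by (2.3) for $\Gamma_0$. Thus $\|\cdot\|_0$ is an admissible norm for $\Gamma$.

Let $P$ be the transition matrix of simple random walk on $G$, and put $Q_n(x,y)=P^n(x,y)\Delta(x,y)^{1/2}$. Harmonicity of $\Delta$ gives $m(Q_n)\asymp1$. By the cocycle identity, $\|Q_n\|_0$ is the largest row sum of $W^n$, where
$$W(x,y)=P(x,y)\sqrt{\Delta(x,y)\Delta_0(x,y)}.$$
By harmonicity and the arithmetic–geometric mean inequality, the row sums of $W$ are at most $1$. The inequality is strict at the endpoints of any edge on which $\Delta\ne\Delta_0$. Such edges exist and form a $\Gamma_0$-invariant set, so every vertex is within bounded distance of one. Hence some power of $W$ has largest row sum less than $1$, and $\|Q_n\|_0\to0$.

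Proposition 4.1 and Theorem 1.5 now give
$$p_t(G,\Gamma)<p_t(G,\Gamma_0)=\min\{p_h(G,\Gamma_0),p_{2\to2}\}.$$
In particular $p_t(G,\Gamma)<p_{2\to2}$. A second application of Theorem 1.5 gives $p_h(G,\Gamma)=p_t(G,\Gamma)<p_h(G,\Gamma_0)$. ∎

## 7 Remarks and open problems

**Heights at $p_h$.** In the level-nonamenable case, Theorem 1.4 and Corollary 1.6 show that a cluster at $p_h$ reaches weight $r$ with probability of order $r^{-1/2}$. Since $p_h\ge p_t$, this is a lower bound for every nonunimodular pair $(G,\Gamma)$. This identifies the first of the two probabilities in [H20, Question 8.2]. We have not determined the order of the second, in which the connection is confined to an upper half-space.

**Amenable levels.** When $p_h=p_u$, Theorem 1.5 gives $p_c<p_t=p_{2\to2}\le p_h$. The last inequality is strict for a regular tree $T$ with a fixed end [H20], and is an equality for $T\times\mathbb Z^d$ [HP]. We do not know a geometric condition that separates the two cases.

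**Constants.** Our constants depend on the modulus of continuity of $\alpha_p$ through (3.4), and are not explicit. It would be interesting to bound $p_t-p_c$ from below explicitly in terms of the degree and the number of orbits.
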